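# Optimal lifetimes of topological prethermal strong zero modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disorder-free cluster chain with dimerized couplings can hold an edge qubit at infinite temperature, as recently observed on a superconducting processor. The existing theory gives a lifetime $\exp[c\Lambda^{1/(2+\epsilon)}]$, where $\Lambda$ is the ratio of the stabilizer strength to the perturbation strength. Here we determine the optimal scaling. For badly approximable coupling ratios, we prove a lifetime of at least $\exp(c\sqrt\Lambda\ln\Lambda)$ for every initial state and every symmetric finite-range perturbation, uniformly in the chain length. The proof also covers the Trotter circuit at finite step size. We prove a matching worst-case upper bound for every coupling ratio. We then show that changing only the termination of the homogeneous chain raises the lifetime to $\exp(c\Lambda\ln\Lambda)$ and reduces the required symmetry to $\mathbb Z_2$. This scaling is optimal as well.

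---

The edge states of a symmetry-protected topological chain are normally destroyed by thermal excitations. They survive if the chain has strong zero modes, which are boundary operators that almost commute with the Hamiltonian across its whole spectrum [1–3]. Kemp, Yao and Laumann predicted that the dimerized cluster chain has two anticommuting modes of this kind, and hence a qubit [4]. Jin *et al.* observed this qubit for 30 Trotter cycles in a chain of 100 superconducting qubits [5].

The standard explanation is prethermalization. One integer-valued charge is approximately conserved for a nearly exponential time [6], recently sharpened to $e^{c\Lambda}$ [7]. The edge qubit needs two charges with incommensurate energies. For this case Ref. [5] invokes Else, Ho and Dumitrescu [8], whose bound is $\exp[c\Lambda^{1/(2+\epsilon)}]$. Related theorems appear in Refs. [9,10], and Ref. [11] reaches the exponent $1/2$ for heating under two-tone drives. In one dimension an extra logarithm in the exponent is known within linear response [12], and was predicted heuristically for the Ising edge spin [4]. To our knowledge, neither this gain nor a matching upper bound has been proved for an edge mode.

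Here we prove both, and show how to exceed the limit of the dimerized chain. We build the zero modes from exact spectral projections of a finite segment and lengthen the segment step by step. The table gives the scaling of the logarithm of the lifetime.

| Edge memory | Earlier lower bound | New lower bound | New worst-case upper bound |
|---|---|---|---|
| Qubit, dimerized chain | $\Lambda^{1/(2+\epsilon)}$ [5,8] | $\sqrt\Lambda\ln\Lambda$ | $\sqrt\Lambda\ln\Lambda$ |
| Qubit, staggered termination | $\Lambda$, for one charge [7] | $\Lambda\ln\Lambda$ | $\Lambda\ln\Lambda$ |

All results are analytical, and the proofs are in Methods.

## Hamiltonian and edge operators

Consider an even number $N$ of qubits with Pauli operators $X_i,Y_i,Z_i$ and

$$H=H_0+V,\qquad H_0=-\sum_{i=2}^{N-1}J_iK_i,\qquad K_i=Z_{i-1}X_iZ_{i+1}.\tag{1}$$

Here $J_i=J_{\rm e}$ for even $i$ and $J_i=J_{\rm o}$ for odd $i$, with $|J_i|\le J$. The symmetry is generated by $G_{\rm e}=\prod X_{2i}$ and $G_{\rm o}=\prod X_{2i-1}$. The logical operators are $\tilde Z_{\rm L}=Z_1$, $\tilde X_{\rm L}=X_1Z_2$, $\tilde Z_{\rm R}=Z_N$ and $\tilde X_{\rm R}=Z_{N-1}X_N$.

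The perturbation $V=\sum_{j\ge1}V_j$ has range $r$ and strength $\lambda$. This means that $V_j$ is Hermitian, acts on those of the sites $j-r+1,\dots,j$ that lie in the chain, and has operator norm $\|V_j\|\le\lambda$. Unless stated otherwise, each $V_j$ commutes with $G_{\rm e}$ and $G_{\rm o}$. We write $R=r+1$ and $\Lambda=J/\lambda$.

The model of Refs. [4,5] has $V_j=h_xX_j+V_{xx}X_{j-1}X_j$, so $r=2$ and $\lambda=|h_x|+|V_{xx}|$. The experiment applies the circuit $U=e^{-iV\delta t}e^{-iH_0\delta t}$.

We define the lifetime $\tau$ of an edge qubit as the first time at which $\|Q(t)-Q\|\ge1$ for one of its two logical operators $Q$. A lower bound on $\tau$ therefore applies to every initial state and every temperature.

## Edge-mode lifetime at infinite temperature

A local symmetric process can disturb the edge only by changing the excitation numbers on even and odd sites by integers $a,b$ that are not both even. The smallest energy cost of such a change is

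$$\Delta(L)=\min\{\,2|aJ_{\rm e}+bJ_{\rm o}|:\ |a|,|b|\le L,\ a,b\text{ not both even}\,\}.\tag{2}$$

**Theorem 1.** *Let $n\ge1$ be an integer with $16nR\lambda\le\Delta(nr)$ and $nR+2\le N$. For $Q=\tilde Z_{\rm L},\tilde X_{\rm L}$ there are Hermitian operators $\Psi_Q$ on the first $nR+2$ sites that square to one, anticommute with each other and carry the symmetry charges of $Q$. They satisfy*

$$\|\Psi_Q-Q\|\le\frac{15R\lambda}{\Delta(r)},\qquad\|[H,\Psi_Q]\|\le2R\lambda\,n^{-n}.\tag{3}$$

*Consequently*

$$\|Q(t)-Q\|\le\eta(t):=\frac{30R\lambda}{\Delta(r)}+2R\lambda|t|\,n^{-n}.\tag{4}$$

*The same holds at the right edge. If the $V_j$ commute with each other, it also holds for the circuit $U$ at times $t\in\delta t\,\mathbb Z$. In that case $H$ is replaced by $U/\delta t$ in Eq. (3), and $2|aJ_{\rm e}+bJ_{\rm o}|$ by $2|\sin[(aJ_{\rm e}+bJ_{\rm o})\delta t]|/\delta t$ in Eq. (2).*

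Suppose the coupling ratio is badly approximable, so that $\Delta(L)\ge2\gamma/L$ for some $\gamma>0$. The golden ratio $J_{\rm o}/J_{\rm e}=\varphi$ is an example, with $\gamma=|J_{\rm e}|/\varphi$, because $|a+b\varphi|\,|a-b/\varphi|=|a^2+ab-b^2|\ge1$. For small $\lambda$, Theorem 1 gives

$$\tau\ge\frac{n^n}{4R\lambda},\qquad n=\left\lfloor\sqrt{\frac{\gamma}{8rR\lambda}}\right\rfloor,\qquad\text{so}\quad\ln(J\tau)\ge c\sqrt\Lambda\,\ln\Lambda.\tag{5}$$

No fine tuning is needed, since coupling errors of order $\lambda$ can be included in $V$. Moreover, for almost every ratio the Borel–Cantelli lemma gives $\Delta(L)\ge cJ/(L\ln^{1+\epsilon}2L)$. Hence $\ln(J\tau)\ge c\sqrt\Lambda\,(\ln\Lambda)^{(1-\epsilon)/2}$, which still grows faster than $\sqrt\Lambda$.

The circuit does not require a small step. Take the experimental angle $J_{\rm e}\delta t=\pi/10$ and put $\rho=J_{\rm o}/J_{\rm e}$. The sine in Theorem 1 has modulus at least $\frac15{\rm dist}(b\rho,\mathbb Z)$ if $b\ne0$, and at least $\sin(\pi/10)$ if $b=0$. The scaling in Eq. (5) thus holds for the circuit whenever $\rho$ is badly approximable.

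## Resonant excitations and optimality

On a segment of length $L$, the smallest detuning is at most of order $J/L$, while the perturbation can shift energies by order $\lambda L$. These scales meet at $L\sim\sqrt\Lambda$. The next theorem shows that the qubit can then be lost.

**Theorem 2.** *Let $|J_{\rm e}|,|J_{\rm o}|\le J$ be arbitrary, let $\Lambda\ge1$, and let $N$ be sufficiently large. There is a symmetric perturbation of range 56 and strength $\lambda$, invariant under two-site translations away from the ends, with the following property. For some $Q\in\{\tilde Z_{\rm L},\tilde X_{\rm L}\}$ and some cluster eigenstate with $Q=1$, one has $\langle Q(t)\rangle\le0$ at a time*

$$t\le J^{-1}(152\Lambda)^{12\sqrt\Lambda}.$$

For badly approximable ratios and fixed $r\ge56$, the worst-case lifetime therefore satisfies $\ln(J\tau)=\Theta(\sqrt\Lambda\ln\Lambda)$. No dimerization does better, even if it is allowed to depend on $\lambda$.

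## Longer lifetime from a staggered termination

The cluster chain maps onto two Kitaev chains [5]. Both end at the same place, so a local process can flip either end Majorana operator or both together. We remove the last possibility by ending one chain earlier than the other. Protecting Majorana modes by separating them is Kitaev's idea [13], and strong zero modes at interfaces were studied in Ref. [14].

Fix an even $\ell\ge2$. For $2\le i\le N-1$ define

$$S_i=\begin{cases}X_{i-1},& i\text{ odd and }i<\ell,\\K_i,&\text{otherwise},\end{cases}\qquad H_0^{(\ell)}=-\sum_iJ_iS_i.\tag{6}$$

The $S_i$ commute with each other and with the anticommuting pair $Z_1$ and $\tilde X_\ell=X_1X_2\cdots X_{\ell-1}Z_\ell$. The bulk is unchanged, and $\ell=2$ gives Eq. (1).

**Theorem 3.** *Let $H=H_0^{(\ell)}+V$.*

*(a) Let all $J_i=J$, and assume only that each $V_j$ commutes with $G=\prod_iX_i$. Let $n\ge1$ satisfy $16nR\lambda\le J$, with $\ell\ge2(n+1)R$ and $N\ge2\ell$. For $Q=Z_1,\tilde X_\ell$ there are anticommuting Hermitian operators $\Psi_Q$ with $\Psi_Q^2=1$ and*

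$$\|\Psi_Q-Q\|\le\frac{15R}{\Lambda},\qquad\|[H,\Psi_Q]\|\le4R\lambda\left(\frac{10R}{\Lambda}\right)^n.\tag{7}$$

*For commuting $V_j$, the same holds for the circuit with $J\delta t=\pi/10$, after replacing $J$ by $\sin(\pi/10)/\delta t$ in the condition on $n$ and in $\Lambda$.*

*(b) Let $\ell$ and the site-dependent couplings $|J_i|\le J$ be arbitrary, let $\Lambda\ge1$, and let $N$ be sufficiently large. Some symmetric perturbation of range 56 and strength $\lambda$ gives $\tau\le J^{-1}(57\Lambda)^{51\Lambda}$.*

Choosing $n=\lfloor\Lambda/16R\rfloor$ gives $\ln(J\tau)\ge c\Lambda\ln\Lambda$. This holds at $J_{\rm e}=J_{\rm o}$, where the usual termination has a first-order resonance [4,5]. The cost is that one logical operator has weight $\ell\approx\Lambda/8$. This weight is independent of $N$ and grows more slowly than $\ln(J\tau)$.

## Storage of a logical Bell state

Ref. [5] encodes a Bell state in the two edges of the chain (1). Its fidelity is

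$$\mathcal F=\tfrac14\left(1+\langle\tilde X_{\rm L}\tilde Y_{\rm R}\rangle+\langle\tilde Y_{\rm L}\tilde X_{\rm R}\rangle+\langle\tilde Z_{\rm L}\tilde Z_{\rm R}\rangle\right),\qquad\tilde Y=i\tilde X\tilde Z.$$

The three correlators contain three, three and two factors that obey Eq. (4). Hence $\mathcal F(t)\ge\mathcal F(0)-2\eta(t)$ for any state of the bulk. In the setting of Eq. (5), the loss of fidelity stays $O(1/\Lambda)$ up to the time $n^n/J$.

## Discussions

The construction applies beyond the cluster chain. For the Ising chain with any finite-range perturbation, it gives an edge-spin lifetime of at least $J^{-1}\Lambda^{c\Lambda}$ (Methods). This is the form predicted in Ref. [4], and it improves the nearly exponential bound of Ref. [3].

The results have three limitations. First, they use one dimension and finite range, whereas Refs. [6–10] allow higher dimensions and decaying tails. Second, the constants are conservative. The couplings used in Ref. [5] do not satisfy the smallness condition of Theorem 1, and gate noise is not included. Third, the upper bounds use designed perturbations and initial states. They show that the general guarantee is optimal, but they do not establish decay of the infinite-temperature autocorrelation in the particular $h_x,V_{xx}$ model.

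## Methods

### Perturbation of spectral projections

We use the following result [15]. If the spectra of two normal matrices $A,A'$ are at distance at least $d$, then every matrix $\Xi$ of compatible size satisfies $\|\Xi\|\le(3/d)\|A'\Xi-\Xi A\|$. It gives a Davis–Kahan type estimate with a commutator in the numerator.

**Lemma 1.** *Let $A$ and $A'=A+D$ be normal, with spectra in $\Omega^+\cup\Omega^-$, where ${\rm dist}(\Omega^+,\Omega^-)\ge d>3\|D\|$. Let $f=\pm1$ on $\Omega^\pm$. Then*

$$\|f(A')-f(A)\|\le\frac{\|[D,f(A)]\|}{d/3-\|D\|}.$$

*Proof.* Let $P_\pm$ and $P'_\pm$ be the spectral projections of $A$ and $A'$ on $\Omega^\pm$, and put $\Xi=P'_-P_+$. Then

$$A'\Xi-\Xi A=P'_-DP_+=\Xi DP_++P'_-P_-DP_+.$$

Also $\|P_-DP_+\|\le\frac12\|[D,f(A)]\|$. Apply the cited result to $A$ restricted to the range of $P_+$ and $A'$ restricted to the range of $P'_-$. This gives

$$\tfrac d3\|\Xi\|\le\|D\|\,\|\Xi\|+\tfrac12\|[D,f(A)]\|.$$

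The same bound holds for $P'_+P_-$. Finally, $f(A')-f(A)=2(P'_+P_--P'_-P_+)$. The two terms have orthogonal ranges and orthogonal supports, so the norm of their difference is the larger of their norms. ∎

### Zero modes on a growing segment

Growing intervals have been used to control gapped ground states [16]. Here we use them to follow a parity defined on the entire spectrum.

Let $H_0=-\sum_iJ_iS_i$, where the stabilizers $S_i$ are commuting Pauli strings. Let $Q$ be a Pauli string commuting with all of them, and let $F$ be a product of some of them. Write $V=\sum_{m\ge1}W_m$ with $W_m$ Hermitian and $\|W_m\|\le w$, and put $W_{\le m}=W_1+\dots+W_m$.

Choose sets of stabilizers $\emptyset=\mathcal S_0\subset\mathcal S_1\subset\dots\subset\mathcal S_n$. Let $B_m$ be the part of $H_0$ belonging to $\mathcal S_m$, and let $F_m$ be the product of the factors of $F$ in $\mathcal S_m$.

**Lemma 2.** *Assume the following for $0\le m\le n$.*

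1. *Stabilizers outside $\mathcal S_m$ commute with $W_1,\dots,W_m$.*
2. *Each $W_k$ with $k\ge m+2$ commutes with $Q$, with $W_1,\dots,W_m$ and with $\mathcal S_m$.*
3. *$QF$ commutes with $W_1,\dots,W_n$.*
4. *For $m\ge1$, the spectra of $B_m$ in the sectors $F_m=\pm1$ are at distance at least $\Delta_m\ge16nw$.*

*Then there is a function $f_n$ with values $\pm1$ such that $\Psi=QF_nf_n(B_n+W_{\le n})$ is Hermitian, squares to one, and satisfies*

$$\|\Psi-Q\|\le\frac{15w}{\Delta_1},\qquad\|[H,\Psi]\|\le2w\prod_{m=1}^n\frac{10w}{\Delta_m}\le2w\,n^{-n}.\tag{8}$$

*Proof. Step 1: definition.* Let $\Omega_m^\pm$ be the closed $nw$-neighborhoods of the two spectra in assumption 4. Their distance is at least $7\Delta_m/8$. For $k\le m$, the spectrum of $A_{m,k}=B_m+W_{\le k}$ lies in their union, because $\|W_{\le k}\|\le nw$. Let $f_m=\pm1$ on $\Omega^\pm_m$ and $f_0=1$, and set

$$\Psi_m=QF_m\,f_m(A_{m,m}),\qquad\Psi_0=Q.$$

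By assumptions 1 and 3, $QF_m$ commutes with $W_1,\dots,W_m$, and hence with each $A_{m,k}$. So $\Psi_m$ is Hermitian, squares to one and commutes with $A_{m,m}$. It commutes with $H_0-B_m$ by assumption 1, and with $W_k$ for $k\ge m+2$ by assumption 2. Therefore

$$[H,\Psi_m]=[W_{m+1},\Psi_m].$$

Call the norm of this commutator $e_m$. Clearly $e_0\le2w$.

*Step 2: adding stabilizers does not change the mode.* We claim that

$$\Psi_{m-1}=QF_m\,f_m(A_{m,m-1}).\tag{9}$$

Restrict to a joint eigenspace of the stabilizers in $\mathcal S_m\setminus\mathcal S_{m-1}$. By assumption 1, it is invariant under $A_{m-1,m-1}$. On it, $B_m=B_{m-1}+\beta$ and $F_m=\sigma F_{m-1}$, for a number $\beta$ and a sign $\sigma$.

On this space, any eigenvalue $\mu$ of $A_{m-1,m-1}$ lies within $nw$ of an eigenvalue $E$ of $B_{m-1}$. Let $p$ be the corresponding value of $F_{m-1}$, so that $f_{m-1}(\mu)=p$. Then $E+\beta$ is an eigenvalue of $B_m$ with $F_m=\sigma p$, so $f_m(\mu+\beta)=\sigma p$. The two factors $\sigma$ cancel, which proves Eq. (9).

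*Step 3: recursion.* Apply Lemma 1 with $A=A_{m,m-1}$ and $D=W_m$. The denominator is at least $(\frac7{24}-\frac1{16})\Delta_m\ge\Delta_m/5$. Since $QF_m$ is unitary and commutes with $W_m$, Eq. (9) shows that the numerator equals $e_{m-1}$. Thus

$$\|\Psi_m-\Psi_{m-1}\|\le5e_{m-1}/\Delta_m.$$

Since $W_{m+1}$ commutes with $\Psi_{m-1}$,

$$e_m=\|[W_{m+1},\Psi_m-\Psi_{m-1}]\|\le\frac{10w}{\Delta_m}\,e_{m-1}.$$

Each factor $10w/\Delta_m$ is at most $5/(8n)$, which gives the second bound in Eq. (8). Summing the increments gives the first:

$$\|\Psi_n-Q\|\le\frac{10w}{\Delta_1}\sum_{k=0}^{n-1}\Big(\frac5{8n}\Big)^k\le\frac{15w}{\Delta_1}.\qquad∎$$

### Extension to the Trotter circuit

Suppose the $W_m$ commute with each other. Use the normal matrices

$$A_{m,k}=\delta t^{-1}e^{-iW_{\le k}\delta t}e^{-iB_m\delta t},$$

and impose assumption 4 on the spectrum of $A_{m,0}$ in the complex plane.

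Step 1 holds because $\|A_{m,k}-A_{m,0}\|\le kw$. In Step 2, the shift by $\beta$ becomes multiplication by $e^{-i\beta\delta t}$, which also preserves distances. In Step 3, $D=(e^{-iW_m\delta t}-1)A$, so $\|D\|\le w$ and $\|[D,f_m(A)]\|\le\|[W_m,f_m(A)]\|$. The recursion for $e_m=\|[W_{m+1},\Psi_m]\|$ is therefore unchanged.

Finally, write

$$U=\Big(\prod_{k>n}e^{-iW_k\delta t}\Big)(\delta t\,A_{n,n})\,e^{-i(H_0-B_n)\delta t}.$$

Only the factor $k=n+1$ can fail to commute with $\Psi_n$. Hence $\|[U,\Psi_n]\|\le\delta t\,e_n$.

### Proof of Theorem 1

Take

$$W_m=\sum_{(m-1)R<j\le mR}V_j,\qquad\mathcal S_m=\{S_i:2\le i\le mR+1\},\tag{10}$$

with $S_i=K_i$ and $w=R\lambda$. The operator $W_{\le m}$ acts within $[1,mR]$, which the stabilizers outside $\mathcal S_m$ avoid. Both $Q$ and $\mathcal S_m$ act within $[1,mR+2]$, while $W_k$ for $k\ge m+2$ acts on sites $\ge mR+3$. This gives assumptions 1 and 2.

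Let $F_{\rm e}$ and $F_{\rm o}$ be the products of the even and odd stabilizers. As noted in Ref. [5],

$$\tilde Z_{\rm L}F_{\rm e}=G_{\rm e}\tilde X_{\rm R},\qquad\tilde X_{\rm L}F_{\rm o}=G_{\rm o}\tilde Z_{\rm R}.$$

Both commute with symmetric operators on $[1,N-2]$. This gives assumption 3 for $(Q,F)=(\tilde Z_{\rm L},F_{\rm e})$ and $(\tilde X_{\rm L},F_{\rm o})$.

The set $\mathcal S_m$ contains at most $mr$ stabilizers of each type. Eigenvalues of $B_m$ with opposite $F_m$ therefore differ by $2(aJ_{\rm e}+bJ_{\rm o})$, with $|a|,|b|\le mr$ and $a$ or $b$ odd. So assumption 4 holds with $\Delta_m=\Delta(mr)\ge\Delta(nr)$, and likewise for the circuit. Lemma 2 gives Eq. (3).

The operator $F_nf_n(A_{n,n})$ is symmetric and acts within $[1,nR+2]$, which gives the charges and the support. The two operators $QF_n$ anticommute, and both commute with the same $A_{n,n}$. Hence the two modes anticommute.

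Equation (4) follows from $\|Q(t)-Q\|\le2\|\Psi_Q-Q\|+|t|\,\|[H,\Psi_Q]\|$. Reflecting the chain exchanges $J_{\rm e}$ and $J_{\rm o}$, leaves $\Delta$ unchanged, and gives the right edge. ∎

For the Ising chain, use Eq. (10) with $S_i=Z_{i-1}Z_i$, $J_i=J$, $Q=Z_1$ and $F=\prod_{i=2}^NS_i$. Then $QF=Z_N$ and $\Delta_m=2J$, and no symmetry is needed. Lemma 2 gives $\|[H,\Psi]\|\le2R\lambda(5R/\Lambda)^n$ with $n=\lfloor\Lambda/8R\rfloor$, for $N\ge nR+2$.

### Proof of Theorem 3(a)

For both modes, let $F$ be the product of all stabilizers in Eq. (6):

$$F=\pm Z_1\,Y_\ell\,X_{\ell+1}\cdots X_{N-2}\,Y_{N-1}Z_N.$$

Eigenvalues of $B_m$ with opposite $F_m$ differ by an odd multiple of $2J$. So $\Delta_m=2J$ for the Hamiltonian and $\Delta_m=2\sin(\pi/10)/\delta t$ for the circuit. Assumption 4 holds with $w=2R\lambda$.

For $Q=Z_1$, use Eq. (10). Assumption 3 holds because $Z_1F$ acts trivially on sites below $\ell$.

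For $Q=\tilde X_\ell$ and $m\ge1$, take

$$W_{\le m}=\sum_{\ell-mR<j\le\ell+mR}V_j,\qquad\mathcal S_m=\{S_i:\ell-mR-r<i\le\ell+mR+1\}.$$

The set $\mathcal S_m$ contains every stabilizer whose support meets that of $W_{\le m}$. All these operators act within $[\ell-mR-r,\ \ell+mR+2]$. Each term of $W_k$ with $k\ge m+2$ lies entirely to one side of this interval. There $\tilde X_\ell$ acts either as $G$ or as the identity. This gives assumptions 1 and 2. Assumption 3 holds because $\tilde X_\ell F$ acts as $G$ on $[2,N-2]$. Lemma 2 now gives Eq. (7).

The two modes have the form $Z_1u$ and $\tilde X_\ell u'$, where $u$ and $u'$ commute with $G$. Since $\ell\ge2(n+1)R$, the supports of $u$ and $u'$ are disjoint, $u$ acts below site $\ell$, and $u'$ avoids site 1. So $u$ commutes with $\tilde X_\ell$ and $u'$, and $u'$ commutes with $Z_1$. The modes therefore anticommute. ∎

### A resonant process at the edge

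We use the domain-wall clock of Hamiltonian complexity theory [17]. Take $H_0^{(\ell)}$ with any $|J_i|\le J$, and let $\lambda\le J$.

For $m=1,\dots,M$, cell $m$ consists of the 18 indices starting at $j=18(m-1)$. Assign to it a *move* $O_m=X_{j+1}^{\,u}X_{j+2}^{\,v}$, with bits $(u,v)\ne(0,0)$. We allow $u=v=1$ only for $m=1$, and $v=1$ only when $\ell=2$.

Each move flips one or two stabilizers, all in its own cell. One of them serves as its *marker*: $K_{j+2}$ if $u=1$, and $K_{j+3}$ otherwise. Put $Q=Z_1$ if the first move has $u=1$, and $Q=X_1Z_2$ otherwise. Then $Q$ anticommutes with $O_1$ and commutes with the other moves.

Let $|0\rangle$ be a joint eigenstate of the stabilizers with $Q=1$. We may prescribe the values of all the $K_i$ that occur in $H_0^{(\ell)}$. Put $|k\rangle=O_k\cdots O_1|0\rangle$, and let $E_k$ be its unperturbed energy relative to $|0\rangle$. Note that $|E_k|\le4Jk$.

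**Lemma 3.** *If $|E_M|\le\lambda M/4$, there is a symmetric perturbation of range 56 and strength $\lambda$ for which $\langle0|Q(t)|0\rangle\le0$ at some time $t\le J^{-1}(640\Lambda M^2)^M$.*

*Proof.* Let $\Pi_m$ project on marker $m$ being opposite to its initial value, and set $\Pi_0=1$ and $\Pi_{M+1}=0$. For $s\in[-1,1]$ and $\kappa=\lambda/(64M)$, define

$$V(s)=\sum_{m=1}^M\Big[\kappa\,\Pi_{m-1}O_m(1-\Pi_{m+1})+\frac{s\lambda}2\,\Pi_m\Big].\tag{11}$$

Each summand is Hermitian and symmetric, has norm at most $\lambda$, and acts within 56 sites. On the states $|k\rangle$, the $m$th hopping term exchanges $|m-1\rangle$ and $|m\rangle$ and annihilates the rest.

The span of these states is therefore invariant. On it, $Q=2|0\rangle\langle0|-1$. Up to a constant, $H$ acts as a tridiagonal matrix $T(s)$ with off-diagonal entries $\kappa$ and diagonal entries $d_k(s)=E_k+s\lambda k/2$. Its norm is at most $5JM$.

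*Level spacing.* Let $\mu_0\le\dots\le\mu_M$ be the eigenvalues of $T$. For each $\nu$, the matrix $\prod_{i\ne\nu}(T-\mu_i)$ has corner entry $\kappa^M$ and norm $\prod_{i\ne\nu}|\mu_\nu-\mu_i|$. All level spacings are therefore at least

$$g=\kappa^M/(10JM)^{M-1}.$$

In particular, the weight $p_\nu(s)$ of $|0\rangle$ in the $\nu$th eigenvector is continuous in $s$.

*Tuning to resonance.* Each of $d_1,\dots,d_M$ has one zero and slope at least $\lambda/2$. Choose $s_+\in[\frac12,1]$ and $s_-\in[-1,-\frac12]$ at distance at least $1/(4M)$ from all $M$ zeros. Then $|d_k(s_\pm)|\ge8\kappa$ for $k\ge1$, while $d_0=0$.

Let $\nu_\pm$ be the number of negative $d_k(s_\pm)$. The off-diagonal part of $T$ has norm at most $2\kappa$, so Weyl's inequality gives $|\mu_{\nu_\pm}(s_\pm)|\le2\kappa$. By the eigenvalue equation, the component of this eigenvector orthogonal to $|0\rangle$ has norm at most $2\kappa/6\kappa$. Hence $p_{\nu_\pm}(s_\pm)\ge8/9$.

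The hypothesis gives $d_M(s_-)<0<d_M(s_+)$, and no $d_k$ decreases with $s$. So $\nu_->\nu_+$, and therefore $p_{\nu_-}(s_+)\le1/9$. By continuity, $p_{\nu_-}(s)=1/2$ for some $s$. Fix this value.

*Dynamics.* Up to a phase, $\langle0|e^{-iTt}|0\rangle=\frac12[1+\chi(t)]$, where $\chi$ is a convex combination of terms $e^{-i\omega t}$ with $|\omega|\ge g$. Thus

$$\langle0|Q(t)|0\rangle=\tfrac12|1+\chi(t)|^2-1\le{\rm Re}\,\chi(t).$$

For $|\omega|>g$,

$$\int_0^{\pi/g}\sin(gt)\cos(\omega t)\,dt=\frac{g\,[1+\cos(\pi\omega/g)]}{g^2-\omega^2}\le0,$$

and the integral vanishes for $|\omega|=g$. So ${\rm Re}\,\chi(t)\le0$ at some $t\le\pi/g\le J^{-1}(640\Lambda M^2)^M$. ∎

### Proofs of the upper bounds

*Theorem 2.* Let $L=\lceil4\sqrt\Lambda\rceil$ and $M=L+1\le6\sqrt\Lambda$. The $(L+1)^2$ numbers $aJ_{\rm e}+bJ_{\rm o}$ with $0\le a,b\le L$ lie in an interval of length $2LJ$. Subtract the closest two and divide by the common factor. This gives coprime $a,b$ with $|a|,|b|\le L$ and $|aJ_{\rm e}+bJ_{\rm o}|\le2J/L$.

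Let the first move have $(u,v)=(a,b)\bmod2$. Follow it by $\lfloor|a|/2\rfloor$ moves $X_{j+1}$ and $\lfloor|b|/2\rfloor$ moves $X_{j+2}$. Choose the initial stabilizer values so that these moves change the even and odd excitation numbers by $a$ and $b$.

Fill the remaining cells with moves $X_{j+1}$, choosing $K_j=-K_{j+2}$ initially so that they cost no energy. Then $|E_M|\le4J/L\le\lambda M/4$. Lemma 3 gives the stated time, since $640\cdot36<152^2$.

It remains to make Eq. (11) translation invariant, which we do by storing its instructions in the initial state. Write $x_i=(1-K_i)/2$. In a cell starting at $j$, only $x_j,\dots,x_{j+3}$ can change. Let $x_{j+4},x_{j+5},x_{j+6}$ record $u$, $v$ and the initial marker value. Let $x_{j+7},\dots,x_{j+17}$ spell the word $01^90$, and set all bits beyond the last cell to zero. Every other run of ones has length at most seven, so this word locates the cells in every $|k\rangle$.

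For each even $j$ with $0\le j\le N-18$, let $O^{(j)}$ apply the recorded move. Let $\Pi^{(j)}$ project on the marker differing from its recorded value. Define both to vanish unless the word starts at $j+7$ and $(u,v)\ne(0,0)$. For other $j$ set them to zero, except that $\Pi^{(-18)}=1$. Then

$$\sum_{j\ge0,\ j\text{ even}}\Big[\kappa\,\Pi^{(j-18)}O^{(j)}\big(1-\Pi^{(j+18)}\big)+\frac{s\lambda}2\,\Pi^{(j)}\Big]$$

is symmetric, has range 56 and strength $\lambda$, and has period two away from the ends. It acts on every $|k\rangle$ exactly as Eq. (11) does. ∎

*Theorem 3(b).* Take $M=\lceil16\Lambda\rceil\le17\Lambda$ moves, all of the form $X_{j+1}$. Reversing the initial values of the stabilizers flipped by a move reverses the sign of its energy change. We can therefore choose each change to oppose the sum of the preceding ones. Then $|E_M|\le4J\le\lambda M/4$. Lemma 3 gives the stated time, since $640\cdot17^2<57^3$. ∎
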